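\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the hierarchy theorem for tree-automatic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B_n$ be the boolean algebra of subsets of the ordinal $\om^n$ modulo the sets of smaller order type. Finkel and Todor\v{c}evi\'c proved that these $\om^n$-automatic algebras are all isomorphic under CH, whereas Just's axiom AT forbids any embedding of $\B_m$ into $\B_n$ for $m>n$. Their proof depends on a lifting theorem of Kanovei and Reeken. We derive the non-embedding directly from AT, using only the monotone class theorem and a diagonal argument. We also recover the consequences for $\om^n$-automatic partial orders, rings and groups.
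\end{abstract}

\maketitle

\section{Introduction}

A structure is automatic when its elements can be named by words so that finite automata recognize its relations. Allowing infinite words, words of length $\om^n$, or infinite trees as names leads to the $\om$-automatic, $\om^n$-automatic and $\om$-tree-automatic structures, see \cite{Blu,FT}.

Although such a structure has a finite description, its isomorphism type can be hard to recognize. Isomorphism is $\Sigma^1_1$-complete for automatic structures \cite{KNRS}, and Kuske, Liu and Lohrey showed that it is not analytical for $\om$-automatic ones \cite{KLL}. Finkel and Todor\v{c}evi\'c found in \cite{FT0} two $\om$-tree-automatic boolean algebras whose isomorphism is independent of ZFC. In \cite{FT} they obtained an infinite hierarchy. Let $\B_n=\Pw(\om^n)/I_n$, where $I_n$ consists of the sets of order type less than $\om^n$. Their main theorem says that the $\om^n$-automatic atomless algebras $\B_n$, $n\geq1$, are all isomorphic under CH, and that under Just's axiom AT the algebra $\B_m$ embeds into $\B_n$ only if $m\leq n$.

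The difficult part is the last one. From an embedding, AT produces a continuous map. In \cite{FT} this map is replaced by a completely additive one, by means of the theorem of Kanovei and Reeken on ordinal ideals \cite{KR}. The result is then shown to contradict a partition property of ordinals due to Rotman.

We prove the same theorem without either tool. Suppose that a continuous map reduces $I_m$ to $I_n$, where $m>n$. Then the sets continuously reducible to the complement of $I_n$ are closed under $\limsup$. So they include all Borel sets, and a diagonal argument shows this to be absurd. The details are in Lemma~\ref{key} and Theorem~\ref{at}.

Several ideas here have earlier sources. Borel complexity is a familiar obstruction to continuous liftings; for the theory of such liftings see Just \cite{Just} and Farah \cite{Farah}. The statement of Lemma~\ref{key} is not new, since $I_n$ is ${\bf\Sigma}^0_{2n}$-complete by work of Zafrany \cite{Zaf}. Closest in spirit is Kat\v{e}tov's theorem \cite{Kat} that limits along the iterated Fr\'echet filters give exactly the Baire classes. It is used to distinguish these filters in \cite{BSZ}, and sharp separation results appear in \cite{DSR,DM}. The diagonal argument is Lebesgue's classical one, see \cite[Section 22]{Kec}. Our contribution is the short route, which saves work in two ways:
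\begin{itemize}
\item[(1)] unlike \cite{FT}, we use the continuous map as it comes, with no algebraic property at all;
\item[(2)] unlike a proof through \cite{Zaf} or \cite{DSR}, we need no completeness theorem and no computation of ranks. It suffices that $I_n$ is Borel, because the supposed reduction itself provides the closure property.
\end{itemize}

Section 2 fixes the terminology on automata. Section 3 introduces the algebras $\B_n$ and their presentations, and Section 4 states AT and two textbook theorems. The main theorem and its consequences are proved in Section 5. Section 6 contains some final comments.

\section{Automata and automatic structures}

An \emph{ordinal automaton} is a finite automaton with additional transitions for limit positions. Such a transition leads from the set of states visited cofinally before the position to a new state. A word is accepted if some run on it ends in a final state. When the inputs have length $\om^n$ we speak of an \emph{$\om^n$-automaton}.

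A \emph{tree} over a finite alphabet $\Sigma$ is a map $\{l,r\}^\star\to\Sigma$. About Muller tree automata we need only Rabin's theorem \cite{Rab}: they accept exactly the sets of trees definable in monadic second order logic. Tuples of words or of trees are read as single words or trees over a product alphabet.

\begin{Deff}[see \cite{Blu,FT}]
A structure $\mathcal M$ with finitely many relations is \emph{$\om^n$-automatic} if there is a map from a set $L$ of words of length $\om^n$ onto its domain such that $L$, the preimage of equality and the preimages of the relations are accepted by $\om^n$-automata. With trees and Muller tree automata instead, $\mathcal M$ is called \emph{$\om$-tree-automatic}. Operations are identified with their graphs.
\end{Deff}

\section{The $\om^n$-automatic boolean algebras $\B_n$}

For a countable set $A$, the space $\Pw(A)$ carries the product topology of $2^A$. For $n\geq0$ we regard $\om^n$ as the set of $n$-tuples of natural numbers, ordered lexicographically. Call $X\subseteq\om^n$ \emph{large} if it has order type $\om^n$, and \emph{small} otherwise. Thus $I_n$ is the family of small sets.

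For $X\subseteq\om^{n+1}$ write $X(k)=\{s\in\om^n\mid (k,s)\in X\}$. Then
\begin{equation}\label{fub}\tag{$*$}
X\text{ is large}\iff X(k)\text{ is large for infinitely many }k.
\end{equation}
Indeed, the order type of $X$ is the sum of those of the $X(k)$. If infinitely many terms equal $\om^n$, the sum is $\om^{n+1}$. If the terms of index $k\geq j$ are less than $\om^n$, so are their finite sums, and the total is at most $\om^n\cdot(j+1)$.

Induction using \eqref{fub} gives three facts:
\begin{itemize}
\item[(a)] $I_n$ is a proper Borel ideal, containing the finite sets if $n\geq1$;
\item[(b)] for $X\subseteq\om^n$, the set $\om^p\times X\subseteq\om^{p+n}$ is large if and only if $X$ is;
\item[(c)] the Cartesian power $E^n$ is large for every infinite $E\subseteq\om$.
\end{itemize}
We put $\B_n=\Pw(\om^n)/I_n$. A family of infinite sets is \emph{almost disjoint} if distinct members have finite intersection.

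\begin{Pro}\label{ad}
For $n\geq1$ there is an almost disjoint family of $2^{\aleph_0}$ large subsets of $\om^n$. In particular $|\B_n|=2^{\aleph_0}$.
\end{Pro}

\begin{proof}
Let $E$ range over an almost disjoint family of $2^{\aleph_0}$ subsets of $\om$, and take the sets $E^n$. They are large by (c), and $D^n\cap E^n=(D\cap E)^n$.
\end{proof}

One construction gives all the presentations that we need.

\begin{Pro}\label{aut}
Let $n,d\geq1$. Let $\mathcal M$ have domain $(\B_n)^d$ and finitely many relations, each defined by a finite system of boolean equations, without parameters, in the coordinates. Then $\mathcal M$ is $\om^m$-automatic for every $m\geq n$, and it is $\om$-tree-automatic. This applies in particular to $\B_n$.
\end{Pro}

\begin{proof}
Use the alphabet $\{0,1\}^d$. Every word of length $\om^m$ names $d$ subsets of $\om^n$ through its first $\om^n$ letters. Every tree does so through its labels at the nodes $l^{k_1}r\cdots l^{k_n}r$. Each relation, and also equality, says that a single boolean combination of the named sets is small. This combination is computed letter by letter, so it is enough to recognize the names of small sets when $d=1$.

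For words, take the states $(i,e)$ with $0\leq i\leq n$ and $e\in\{0,1\}$, starting at $(0,0)$. A letter $a$ sends $(i,e)$ to $(0,a)$ if $i<n$, and leaves it unchanged if $i=n$. At a limit position go to $(\min(i+1,n),e)$, where $(i,e)$ is the lexicographically greatest state visited cofinally. By \eqref{fub} and induction on positions, the state at a position $\om^i\cdot(\beta+1)\leq\om^n$ is $(i,e)$, where $e=1$ exactly when the $1$'s in the block $[\om^i\cdot\beta,\om^i\cdot(\beta+1))$ have order type $\om^i$. The state is constant from position $\om^n$ on. We make $(n,0)$ the only final state.

For trees, unfold \eqref{fub} $n$ times. A condition ``$\varphi(ul^kr)$ for infinitely many $k$'' can be written $\forall v\in ul^\star\ \exists w\in vl^\star\ \varphi(wr)$. Hence smallness is definable in monadic second order logic.
\end{proof}

\section{Axioms of set theory}

As usual, CH is the statement $2^{\aleph_0}=\aleph_1$. We take AT in the form used in \cite[Section 5]{FT}. Let $M,N$ be countably infinite sets and let $I$ be a proper ideal on $N$ containing the finite sets. A map $H:\Pw(M)\to\Pw(N)$ \emph{preserves intersections modulo $I$} if, for all $X,Y\subseteq M$,
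\begin{itemize}
\item[(i)] $H(X)\sd H(Y)\in I$ whenever $X\sd Y$ is finite;
\item[(ii)] $H(X\cap Y)\sd(H(X)\cap H(Y))\in I$.
\end{itemize}

\begin{Deff}[Just \cite{Just}]
AT is the following assertion. Suppose that $I$ is analytic and that $H$ preserves intersections modulo $I$. Then every uncountable almost disjoint family of subsets of $M$ has a member which is a finite union of sets $A$ with this property: there is a continuous $G:\Pw(A)\to\Pw(N)$ such that $G(X)\sd H(X)\in I$ for all $X\subseteq A$.
\end{Deff}

Just proved that ZFC + AT is consistent if ZFC is \cite{Just}. This is needed only for Corollary~\ref{ind}.

We shall use two classical results. The first is the monotone class theorem, applied to the algebra of clopen sets.

\begin{The}[see {\cite[Theorem 10.1]{Kec}}]\label{mon}
If a family of subsets of the Cantor space contains the clopen sets and is closed under unions of increasing sequences and intersections of decreasing sequences, then it contains all Borel sets.
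\end{The}

The second is the usual back and forth theorem, needed only for the CH part. Say that a boolean algebra has property (P) if, whenever $a_0\leq a_1\leq\cdots$ and $b_0\geq b_1\geq\cdots$ satisfy $a_j<b_j$ for all $j$, some $c$ satisfies $a_j<c<b_j$ for all $j$. Taking constant sequences shows that such an algebra is atomless.

\begin{The}[Parovi\v{c}enko, see {\cite[Section 1]{vM}}]\label{par}
{\rm (ZFC + CH)} Any two boolean algebras of cardinality $2^{\aleph_0}$ with property {\rm (P)} are isomorphic.
\end{The}

\section{The isomorphism relation}

We begin with the CH part. It is folklore, and we include the standard argument.

\begin{The}\label{ch}
For $n\geq1$ the algebra $\B_n$ has property {\rm (P)}, and so is atomless. Under {\rm CH} all these algebras are isomorphic.
\end{The}

\begin{proof}
By \eqref{fub}, $\B_n$ is the algebra of sequences in $\B_{n-1}$ modulo eventual equality. Represent the given $a_j,b_j$ by such sequences. Choose $k_0<k_1<\cdots$ so that $a_j(k_j)\neq b_j(k_j)$ and
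\[
a_0(k)\leq\dots\leq a_j(k)\leq b_j(k)\leq\dots\leq b_0(k)\qquad\text{for all }k\geq k_j.
\]
For $k_j\leq k<k_{j+1}$, let $c(k)$ be $a_j(k)$ if $j$ is even and $b_j(k)$ if $j$ is odd. Then $a_i(k)\leq c(k)\leq b_i(k)$ for $k\geq k_i$. At $k=k_j$ with $j\geq i$, the first inequality is strict for odd $j$ and the second for even $j$. So $a_i<c<b_i$ in $\B_n$. The last assertion follows from Proposition~\ref{ad} and Theorem~\ref{par}.
\end{proof}

If $m\leq n$, then by (b) the map $X\mapsto\om^{n-m}\times X$ induces an embedding of $\B_m$ into $\B_n$. The following lemma, proved in ZFC, is the obstruction for $m>n$.

\begin{Lem}\label{key}
Let $m>n\geq1$. There is no continuous $F:\Pw(\om^m)\to\Pw(\om^n)$ such that, for all $X$, the set $F(X)$ is large if and only if $X$ is large.
\end{Lem}

\begin{proof}
Suppose that $F$ is such a map. Let $K$ be the Cantor space $\Pw(\om^n\times\om)$, and let $\Gamma$ be the family of all sets
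\[
S_f=\{x\in K\mid f(x)\text{ is large}\},\qquad f:K\to\Pw(\om^n)\text{ continuous}.
\]
Maps with values in $\{\emptyset,\om^n\}$ show that $\Gamma$ contains the clopen sets. Given continuous maps $f_0,f_1,\dots$, the map
\[
g(x)=F\Bigl(\om^{m-n-1}\times\bigcup_{k<\om}\bigl(\{k\}\times f_k(x)\bigr)\Bigr)
\]
is continuous. By (b) and \eqref{fub}, $x\in S_g$ if and only if $x\in S_{f_k}$ for infinitely many $k$. Thus $S_g$ is the union of the $S_{f_k}$ if they increase, and their intersection if they decrease. By Theorem~\ref{mon}, $\Gamma$ contains every Borel set.

Now list the clopen subsets of $K$ as $C_0,C_1,\dots$, and put
\[
d(x)=\{s\in\om^n\mid \text{for some }i,\ (s,i)\in x\text{ and }x\in C_i\}.
\]
Each condition $s\in d(x)$ is open in $x$, so $d$ is a Borel map. By (a) the set $\{x\mid d(x)\text{ is small}\}$ is Borel. Hence there is a continuous $f$ such that
\[
f(x)\text{ is large}\iff d(x)\text{ is small}\qquad\text{for all }x\in K.
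\]
For each $s\in\om^n$ choose $i_s$ with $C_{i_s}=\{x\mid s\in f(x)\}$, and let $z=\{(s,i_s)\mid s\in\om^n\}$. Then
\[
s\in d(z)\iff z\in C_{i_s}\iff s\in f(z).
\]
So $d(z)=f(z)$, a contradiction.
\end{proof}

\begin{The}[{\cite[Theorem 6.4]{FT}}]\label{at}
{\rm (ZFC + AT)} For $m>n\geq1$ there is no embedding of $\B_m$ into $\B_n$. In particular no two of the algebras $\B_n$, $n\geq1$, are isomorphic.
\end{The}

\begin{proof}
Let $\Phi$ be such an embedding. For each $X\subseteq\om^m$ choose a representative $H(X)$ of $\Phi([X])$. Then $H$ preserves intersections modulo the Borel ideal $I_n$, and $H(X)$ is large if and only if $X$ is.

Apply AT to the family of large subsets of $\om^m$ given by Proposition~\ref{ad}. A finite union of small sets is small, so we get a large set $A$ and a continuous $G:\Pw(A)\to\Pw(\om^n)$ which agrees with $H$ modulo $I_n$. Let $e:\om^m\to A$ be the order isomorphism. The map $F(X)=G(e[X])$ is continuous. Since $e[X]$ and $X$ have the same order type, $F(X)$ is large if and only if $X$ is. This contradicts Lemma~\ref{key}.
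\end{proof}

With Proposition~\ref{aut} and Theorem~\ref{ch}, this completes the proof of the theorem of Finkel and Todor\v{c}evi\'c.

\begin{The}\label{main}
For every $n\geq1$, the boolean algebra $\B_n$ is atomless, $\om^n$-automatic and $\om$-tree-automatic. Moreover, for all $m,n\geq1$:
\begin{enumerate}
\item {\rm (ZFC + CH)} $\B_m$ is isomorphic to $\B_n$.
\item {\rm (ZFC + AT)} $\B_m$ embeds into $\B_n$ if and only if $m\leq n$.
\end{enumerate}
\end{The}

We pass to other structures by the constructions of \cite{FT0,FT}. A nontrivial boolean algebra $B$ gives:
\begin{itemize}
\item the partial order $(B,\leq)$;
\item the commutative ring $(B,\sd,\cap)$;
\item the non commutative ring $M_k(B)$ of $k\times k$ matrices over it, for $k\geq2$;
\item the group $UT_k(B)$ of upper unitriangular matrices, for $k\geq3$, which is nilpotent of class $k-1$.
\end{itemize}
For the groups, \cite{FT} appeals to a theorem of Belegradek \cite{Bel}. Over boolean rings a commutator computation is enough.

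\begin{The}\label{other}
Fix one of these constructions, with $k$ fixed, and let $\mathcal S_n$ be the structure it associates with $\B_n$, $n\geq1$. Then $\mathcal S_n$ is $\om$-tree-automatic and $\om^m$-automatic for all $m\geq n$. The $\mathcal S_n$ are all isomorphic under {\rm CH}, and no two of them are isomorphic under {\rm AT}.
\end{The}

\begin{proof}
Proposition~\ref{aut} gives the presentations, a matrix being the tuple of its free entries. By Theorem~\ref{main} it remains to recover $B$, up to isomorphism, from each structure. The order and the ring each define the boolean operations, and the ring is isomorphic to the centre of $M_k(B)$.

Let $U=UT_k(B)$, and write $E_{i,j}$ for the matrix units. The $j$-th term $\gamma_j(U)$ of the lower central series consists of the matrices whose first $j-1$ superdiagonals vanish. So the elements of $\gamma_{k-2}(U)$ are the matrices $g=1+aE_{1,k-1}+bE_{2,k}+cE_{1,k}$. For such a $g$ and any $h\in U$ we have
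\[
gh-hg=(a\,h_{k-1,k}-b\,h_{1,2})E_{1,k}.
\]
As $(hg)^{-1}E_{1,k}=E_{1,k}$, it follows that
\[
\{g^{-1}h^{-1}gh\mid h\in U\}=\{1+tE_{1,k}\mid t\leq a\cup b\}.
\]
These sets, for $g\in\gamma_{k-2}(U)$, form under inclusion a copy of $(B,\leq)$.
\end{proof}

\begin{Cor}\label{ind}
Assume that {\rm ZFC} is consistent, and let $n\geq2$. Consider the $\om^n$-automatic boolean algebras (respectively, partial orders, rings, commutative rings, non commutative rings, non commutative groups, nilpotent groups of a given class $p\geq2$). There are two presentations for which {\rm ZFC} does not decide isomorphism. Furthermore, no $\Sigma^1_2$ or $\Pi^1_2$ formula defines, in all models of {\rm ZFC}, the set of pairs of presentations of isomorphic structures.
\end{Cor}

\begin{proof}
Take the presentations of $\mathcal S_1$ and $\mathcal S_2$ constructed above, and a model $\mathbf V$ of ZFC + AT. The presented structures are not isomorphic in $\mathbf V$. The same automata present isomorphic structures in the constructible universe $\mathbf L$ of $\mathbf V$, where CH holds. By Shoenfield's theorem \cite[Chapter 25]{Jech}, a $\Sigma^1_2$ or $\Pi^1_2$ statement about integers has the same truth value in $\mathbf V$ and in $\mathbf L$.
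\end{proof}

The last assertion of the corollary is the sense in which the argument of \cite{FT} shows the isomorphism problem to be neither $\Sigma^1_2$ nor $\Pi^1_2$.

\section{Concluding remarks}

The proof of Theorem~\ref{at} uses only that $\Phi$ preserves intersections and that $\Phi(a)=\mathbf 0$ exactly when $a=\mathbf 0$. So AT excludes even such maps from $\B_m$ to $\B_n$ for $m>n$. Likewise, the proof of Lemma~\ref{key} applies to any proper Borel ideal $I$ on a countable set. It shows that the Fubini product ${\rm Fin}\times I$, made of the sets with all but finitely many sections in $I$, is not continuously reducible to $I$.

For the single pair $\B_1,\B_2$ there is another known way to independence. Szyma\'nski and Zhou showed that $\B_2$ has a decreasing $\om_1$-sequence of nonzero elements with no nonzero lower bound, which is impossible in $\B_1$ under Martin's axiom and $\neg$CH. See Kurili\'c \cite{Kur} for this invariant of the quotients by ordinal ideals. It takes the same value on all $\B_n$ with $n\geq2$, and so does not give the hierarchy.

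\end{document}
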